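# Consistently, every compact CO space is scattered

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact Hausdorff space is a *CO space* if each of its closed subsets is homeomorphic to a clopen subset. Bonnet asked whether such spaces are scattered. In algebraic form, the question is whether a Boolean algebra is superatomic whenever all its quotients are isomorphic to factors.

We show that the answer is positive under Martin's Axiom together with a suitable continuum function. This hypothesis is consistent relative to ZFC alone, so ZFC does not prove that a non-scattered CO space exists.

**Keywords:** CO spaces, scattered spaces, superatomic Boolean algebras, topological types of closed sets.

**MSC 2020:** 54G12, 06E05, 54A35, 03E35.

## 1. Introduction

Every closed subset of an ordinal space $\alpha+1$ is homeomorphic to a clopen initial segment. A compact space in which every closed set has a clopen copy is called a *CO space*. Most spaces fail to be CO because they have too many types of closed sets. For instance, the Tikhonov plank has only $\aleph_1$ clopen sets, while Bonnet, Faouzi and Kubiś [BFK] found $2^{\aleph_1}$ types among its closed sets. Such a count says little about larger spaces, which may have room for all these types.

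Bonnet asked whether every Boolean CO space is scattered (see [S]). For compact Hausdorff spaces this is Question 1.3(a) of Bonnet and Rubin [BR]. The answer is positive for interval spaces [BBR], for their continuous images [BR], and for spaces all of whose closed subspaces are CO (see [BS]).

The closest general result is due to Shelah [S]. Assuming $2^{|\alpha|}>\aleph_\alpha$ for all $\alpha\ge\omega$, he proved that in a Boolean CO space the clopen sets of $\pi$-weight $\le\aleph_n$ form a $\pi$-base, for some $n<\omega$. This conclusion is weaker than scatteredness. Moreover, the assumption makes GCH fail everywhere, so its consistency requires large cardinals.

We prove, without large cardinals, that it is consistent that **every CO space is scattered** (Theorem 3.1). There is no restriction on size or dimension. We do not decide whether this is a theorem of ZFC.

We consider the *spectrum* of a space, that is, the set of $\pi$-weights of its closed subsets that are homogeneous in $\pi$-weight. Section 3 reduces the theorem to finding many closed sets with independent local types. Section 4 treats a finite spectrum, which is the situation left open in [S]. Section 5 treats an infinite spectrum, using a non-structure theorem at successors of fixed points of the aleph function. This is what removes the large cardinals.

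Lemmas 2.2 and 2.5 adapt Shelah's arguments [S, 1.7 and 1.16]. We also use three classical devices: Sierpiński's counting of homeomorphisms, stationary sets as invariants, and coding by sets of Cantor–Bendixson ranks, which also appears in [BFK].

## 2. Terminology and basic facts

Spaces are compact Hausdorff. We denote by $I(F)$ the set of isolated points of $F$ and by $\ker F$ its perfect kernel, and we put $F^*=\operatorname{cl}(F\setminus\overline{I(F)})$. A *crowded set* is a nonempty closed set without isolated points. A family $(F_i)$ of nonempty closed sets is *separated* if each $F_i$ misses the closure of the union of the others. We use the inequality $w(F)\le 2^{d(F)}$ freely.

An assignment $F\mapsto N(F)\subseteq F$ is *local* if $h[N(F)\cap U]=N(F')\cap U'$ for every homeomorphism $h$ between open sets $U\subseteq F$ and $U'\subseteq F'$. Two spaces are *orthogonal* if they have no homeomorphic nonempty open subsets.

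We say that $(F,x)$ *occurs* in $F'$ if a clopen neighborhood of $x$ in $F$ is homeomorphic to a clopen subset of $F'$. If it does not, and both spaces are copied onto clopen subsets of $X$, then the copy of $x$ lies outside the copy of $F'$.

Let $\mu$ be an infinite cardinal. A nonempty set is *$\mu$-homogeneous* if all its nonempty relatively open subsets have $\pi$-weight $\mu$. The spectrum $\operatorname{Sp}(X)$ is the set of $\mu$ for which $X$ has a $\mu$-homogeneous closed subset.

A *$\mu$-block* is a space $B$ with a $\pi$-base $(B_s)_{s\in\mu^{<\omega}}$ of nonempty clopen sets, called *nodes*, such that $B_\emptyset=B$ and the sets $B_{s^\frown i}$, $i<\mu$, are disjoint subsets of $B_s$. A $\mu$-block is $\mu$-homogeneous.

**Lemma 2.1.** *Suppose $X$ contains nonempty closed sets $F_s$, $s\in\mu^{<\omega}$, such that each $(F_{s^\frown i})_{i<\mu}$ is a separated family of subsets of $F_s$. Then $X$ contains a $\mu$-block. This applies if $X$ contains a $\mu'$-block with $\mu'\ge\mu$, if $X$ maps onto $[0,1]^\mu$, or if $\mu=\omega$ and $X$ is not scattered.*

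*Proof.* Let $B$ be a minimal closed set meeting every $F_s$. By minimality, $\bigcup_{|s|=n}B\cap F_s$ is dense in $B$. The family $(F_s)_{|s|=n}$ is separated, so each $B\cap F_s$ is clopen in $B$. By minimality again, every nonempty open subset of $B$ contains some $B\cap F_s$.

For the last sentence, note that $[0,1]^\mu$ contains a separated family of $\mu$ copies of itself, and that a crowded set contains a separated sequence of crowded sets. ∎

Shapirovskii's theorem [Sa] says that, for uncountable $\mu$, a space maps onto $[0,1]^\mu$ if and only if it has a nonempty closed subspace in which every point has $\pi$-character $\ge\mu$. Apply it to regular closed sets. It follows that if there is no such map, then in every closed subspace the points of $\pi$-character $<\mu$ are dense.

**Lemma 2.2.** *If $\mu\notin\operatorname{Sp}(X)$ is regular and uncountable, then every nonempty closed $F\subseteq X$ has a nonempty open subset of $\pi$-weight $<\mu$.*

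*Proof.* By Lemma 2.1, $X$ does not map onto $[0,1]^\mu$. So the set $D$ of points $x\in F$ with a local $\pi$-base $\mathcal B_x$ of size $<\mu$ is dense in $F$. If the conclusion fails, every subset of $D$ of size $<\mu$ is nowhere dense. Choose increasing nonempty sets $A_\xi\in[D]^{<\mu}$, $\xi<\mu$, such that for $x\in A_\xi$ every member of $\mathcal B_x$ meets $A_{\xi+1}\setminus\overline{A_\xi}$.

Let $L=\overline{\bigcup_\xi A_\xi}$. Then $\pi(L)\le\mu$ and each $A_\xi$ is nowhere dense in $L$. An open subset of $L$ of $\pi$-weight $<\mu$ is contained in some $\overline{A_\xi}$, so it is empty. Thus $L$ is $\mu$-homogeneous, a contradiction. ∎

**Lemma 2.3.** *Suppose $\nu$ is infinite and $X$ does not map onto $[0,1]^{2^\nu}$. For any points $x_k\in X$, $k<\nu$, there is $A\subseteq\nu$ such that the closures of $\{x_k:k\in A\}$ and $\{x_k:k\notin A\}$ meet.*

*Proof.* Otherwise $X$ contains $\beta\nu$. This space maps onto $[0,1]^{2^\nu}$, and the map extends to $X$ by Tietze's theorem. ∎

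**Lemma 2.4.** *If $\theta$ is regular and uncountable and $X$ maps onto $[0,1]^\theta$, then $X$ has $\theta$ pairwise orthogonal nonempty closed subsets.*

*Proof.* Let $\mathbb A$ be a complete Boolean algebra with a dense set $D$ which is a continuous increasing union of sets $D_\delta$, $\delta<\theta$, of size $<\theta$. Put $\delta\in\Gamma(\mathbb A)$ if there is $E\subseteq D_\delta$ such that $\sup E<1$ and every member of $D_\delta$ meets a member of $E$.

Modulo the club filter, $\Gamma(\mathbb A)$ does not depend on the choices. Indeed, given two filtrations, for club many $\delta$ every nonzero finite meet from $D_\delta\cup D'_\delta$ is above members of both. Then a witness $E$ for one filtration can be replaced by the members of the other that lie below members of $E$.

For $\delta<\theta$ of cofinality $\omega$, fix an increasing cofinal sequence $\eta_\delta$. For a stationary set $S$ of such ordinals, let $K_S$ consist of all $(x,y)\in2^\theta\times2^{S\times\omega}$ such that
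$$y(\delta,n)=1\ \Longrightarrow\ x(\eta_\delta(m))=0\text{ for all }m\ge n.$$
Let $a\ne\emptyset$ be regular open in $K_S$. We claim that $\Gamma(\mathrm{RO}(K_S){\restriction}a)=S$ modulo clubs. Let $D$ consist of the nonempty basic clopen subsets of $a$, and $D_\delta$ of those using only coordinates below $\delta$. Restrict to limit $\delta$ such that every basic set which has coordinates below $\delta$ and meets $a$ contains a member of $D_\delta$.

If $\delta\in S$, take $n$ so large that $a$ meets $\{y(\delta,n)=1\}$. The members of $D_\delta$ requiring $x(\eta_\delta(m))=1$ for some $m\ge n$ witness $\delta\in\Gamma$.

If $\delta\notin S$, let $d\in D$. Restrict $d$ to the coordinates below $\delta$ and add the finitely many zeros below $\delta$ forced by its requirements $y(\gamma,n)=1$ with $\gamma>\delta$. The resulting basic set contains a member of $D_\delta$, and every member of $D_\delta$ meeting it also meets $d$. Hence $\delta\notin\Gamma$.

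Finally, take $\theta$ disjoint stationary sets $S$. For each of them choose a closed subset of $X$ mapping irreducibly onto $K_S$. Irreducible maps preserve regular open algebras, so these subsets are pairwise orthogonal. ∎

**Lemma 2.5** (after Shelah). *Let $X$ be a CO space, let $L_i$, $i<\nu$, be pairwise orthogonal closed subsets, where $\nu$ is infinite, and let $p_i\in L_i$. Let $Z_i$ be the set of images of $p_i$ under homeomorphisms from open subsets of $L_i$ onto open subsets of $X$. Then $Z=\overline{\bigcup_iZ_i}$ contains a $2^\nu$-block.*

*Proof.* Let $O_i$ be the union of the open subsets of $X$ homeomorphic to open subsets of $L_i$. These sets are disjoint, and $\emptyset\ne Z_i\subseteq O_i$. For $A\subseteq\nu$ let $h_A$ be a homeomorphism of $X_A=\overline{\bigcup_{i\in A}O_i}$ onto a clopen set. If $i\in A$ then $h_A[O_i]\subseteq O_i$ and $h_A[Z_i]\subseteq Z_i$.

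Say that a clopen set has *content* $A$ if it lies in $X_A$ and meets $Z_i$ for every $i\in A$. The range of $h_A$ has content $A$, and $h_A$ preserves content $B$ whenever $B\subseteq A$.

Take an independent family $(A'_s)$ of subsets of $\nu$ indexed by $(2^\nu)^{<\omega}$, and put
$$A_s=\bigcap_{r\subseteq s}A'_r,\qquad C_s=h_{A_{s\restriction0}}\circ h_{A_{s\restriction1}}\circ\dots\circ h_{A_s}[X_{A_s}].$$
Then $C_s$ has content $A_s$ and $C_{s^\frown i}\subseteq C_s$. By independence and compactness there is $y_s\in Z\cap C_s$ which belongs to $C_r$ only for $r\subseteq s$. Let $L$ be the closure of the set of all $y_s$. Lemma 2.1 applies to the sets $L\cap C_s$. ∎

A *$\mu$-board* consists of a crowded set $K$ with $\pi(K)<\mu$, called its *base*, and discrete sets $M_t$, $t<\mu$, of size $<\mu$ and disjoint from $K$, such that $(\overline{M_t})_{t<\mu}$ is separated and each $\overline{M_t}$ meets $K$.

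**Lemma 2.6.** *Let $\mu=\mu^{<\mu}$ be uncountable. Given a $\mu$-board, there are closed sets $H_a\subseteq K\cup\overline{\bigcup_tM_t}$ and points $x_a$, for $a<2^\mu$, such that:*

1. *$H_a^*$ is a regular closed subset of $K$, $|I(H_a)|\le\mu$, and $x_a\in H_a^*\cap\overline{I(H_a)}$.*
2. *If $|I(F)|\le\mu$, then $(H_a,x_a)$ occurs in $F$ for at most $\mu$ values of $a$.*

*Proof.* Choose $z_t\in K\cap\overline{M_t}$. After discarding fewer than $\mu$ indices, each $K\cap\overline{M_t}$ is nowhere dense in $K$. Replace $K$ by the closure of $K\setminus\overline{\bigcup_tM_t}$. By separatedness, this set still contains every $z_t$.

Index by $2^\mu$ sets $a\in[\mu]^\mu$ with pairwise intersections of size $<\mu$. Put $H_a=K\cup\overline{\bigcup_{t\in a}M_t}$, and let $x_a$ be a complete accumulation point of $\{z_t:t\in a\}$. Then $H_a^*=K$, and $z_t\in\overline{I(H_a)}$ exactly when $t\in a$. This gives (1).

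For (2), let $\mathcal O$ be the family of open subsets of $F^*$ of $\pi$-weight $<\mu$. There are at most $\mu$ sets $D\in[I(F)]^{<\mu}$, and each $\overline D$ has weight $\le\mu$. So some union $O$ of at most $\mu$ members of $\mathcal O$ contains all the sets $\overline D\cap\bigcup\mathcal O$. Fix a $\pi$-base $\mathcal Q$ of $O$ of size $\le\mu$, a $\pi$-base $\mathcal P$ of $K$ of size $<\mu$, and a base $\mathcal B$ of $K$ of size $\le\mu$.

Suppose $h$ witnesses that $(H_a,x_a)$ occurs in $F$. Choose $U\in\mathcal B$ with $x_a\in U\subseteq\operatorname{dom}h$. For each $p\in\mathcal P$ with $p\subseteq U$ and $h[p]\subseteq O$, choose $q(p)\in\mathcal Q$ inside $h[p]$. There are at most $\mu$ possible pairs $(U,q)$, so it suffices to show that the pair determines $a$.

Let $(a',h')$ give the same pair, and let $t\in a$ with $z_t\in U$. Then $h(z_t)\in O$. If $h'(z_t)\ne h(z_t)$, some $p\in\operatorname{dom}q$ satisfies $h[p]\cap h'[p]=\emptyset$, although both sets contain $q(p)$. Hence $h'(z_t)=h(z_t)\in\overline{I(F)}$, and so $t\in a'$. There are $\mu$ such $t$, so $a=a'$. ∎

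## 3. Scatteredness of CO spaces

For an infinite cardinal $\kappa$, let $\varphi(\kappa)$ be the least cardinal $\nu\ge\kappa$ with $\aleph_\nu=\nu$. Recall that Martin's Axiom implies $\mathfrak p=\mathfrak c$.

**Theorem 3.1.** *Assume that $\mathfrak p=\mathfrak c$ and that $2^\kappa=\varphi(\kappa)^+$ for every infinite $\kappa$. Then every CO space is scattered. In particular, if ZFC is consistent, then so is ZFC together with the statement that every CO space is scattered.*

We first check that the assumptions are consistent (see [J, Chapters 15 and 16]). Over a model of GCH, Easton forcing preserves cofinalities, gives $2^\kappa=\varphi(\kappa)^+$ for regular $\kappa$, and yields a model of the Singular Cardinal Hypothesis. The equality then holds for singular $\kappa$ too. If $\kappa$ is a limit of fixed points, it is a strong limit and $2^\kappa=\kappa^+$. Otherwise the continuum function is eventually equal to $\varphi(\kappa)^+$ below $\kappa$, and so has this value at $\kappa$. Now $2^{<\mathfrak c}=\mathfrak c$ and $\mathfrak c$ is regular. A ccc forcing of size $\mathfrak c$ therefore adds Martin's Axiom without changing the continuum function.

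From now on we make the assumptions of the theorem and fix a non-scattered CO space $X$. We distinguish two cases.

**Case I.** $\operatorname{Sp}(X)$ is finite. Put $\nu=\omega$ and $\lambda=\mathfrak c$. Fix $\kappa=\aleph_n\notin\operatorname{Sp}(X)$ with $0<n<\omega$. Then $\kappa<\mathfrak c$, and $X$ does not map onto $[0,1]^\kappa$.

**Case II.** $\operatorname{Sp}(X)$ is infinite. Put $\nu=|\operatorname{Sp}(X)|$. By Lemmas 2.5 and 2.1, the spectrum contains all infinite cardinals $\le2^\nu$. There are $\varphi(\nu)$ of them, so $\nu=\aleph_\nu$. Put
$$\theta=2^\nu=\nu^+,\qquad\lambda=2^\theta=\varphi(\theta)^+.$$
There are more than $\nu$ regular cardinals between $\theta$ and $\lambda$, so one of them is outside the spectrum. By Lemmas 2.4 and 2.5, $X$ does not map onto $[0,1]^\theta$.

In both cases $\lambda^{<\lambda}=\lambda$, and Lemma 2.3 applies to $\nu$. By Lemma 2.2,

$(\star)$ *every nonempty closed subset of $X$ has a nonempty open subset of $\pi$-weight $<\lambda$.*

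In Case II we need some more notation. Split the set $\Omega$ of uncountable cardinals below $\nu$ into sets $\Omega_0,\Omega_1$ of size $\nu$. A *palette* is a set $P\subseteq\Omega$ meeting both in $\nu$ elements. Every palette splits into $\nu$ palettes. Let $W_\mu(F)$ be the union of the $\mu$-homogeneous open subsets of $F$. For $P\subseteq\Omega$ put
$$Y_P(F)=\overline{\textstyle\bigcup_{\mu\in P}W_\mu(F)}.$$
The *colors* of $F$ are the $\mu\in\Omega$ with $W_\mu(F)\ne\emptyset$. They can be read from any dense open subset of $F$. For each palette $P$ fix a clopen copy $U_P\subseteq X$ of $Y_P(X)$. Disjoint palettes give orthogonal, hence disjoint, sets $U_P$.

We now define the *core* $F^\flat$ of a closed set, certain pairs $(Y,T)$ called *tests*, and what it means for $(F,x)$ to *fit* a test.

- In Case I, $F^\flat=\ker F$. The only test is $(X,\overline{I(X)})$, and $(F,x)$ fits it if $x\in\overline{I(F)}$.
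- In Case II, $F^\flat=Y_\Omega(F)$. Each palette $P$ gives the test $Y=T=Y_P(X)$, and $(F,x)$ fits it if all colors of $F$ lie in $P$.

An *operator* is a local assignment $N$, defined on the closed subsets of $X$, such that $N(F)$ is closed and $N(F)=N(F^\flat)$. It is *live* if $N(Y)\cap T\ne\emptyset$ for every test $(Y,T)$. In that case $N(X)\ne\emptyset$, since $Y$ has a clopen copy. By compactness and Zorn's lemma, every live operator contains a minimal live operator, with respect to pointwise inclusion.

Given an operator $N$, we define two operators contained in it.

- $N^b(F)$ consists of those $x\in N(F)$ each of whose neighborhoods contains a separated family $(\overline{M_t})_{t<\lambda}$, where $M_t\subseteq F^\flat\setminus N(F)$ is discrete, $|M_t|\le\nu$, and $\overline{M_t}$ meets $N(F)$.
- $N^w(F)$ consists of those $x\in N(F)$ which have no neighborhood of weight $\le\lambda$ in $N(F)$.

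**Lemma 3.2.** *Let $N$ be an operator. Suppose that for every test there are pairs $(F_t,x_t)$ fitting it, with $x_t\in N(F_t)$.*

(a) *Suppose that $t$ ranges over $\lambda$, and that $x_t\in\overline{M_t}$ for a discrete set $M_t\subseteq F_t^\flat\setminus N(F_t)$ of size $\le\nu$. If $(F_t,m)$ does not occur in $F_s$ whenever $m\in M_t$ and $s\ne t$, then $N^b$ is live.*

(b) *Suppose that $t$ ranges over $\lambda^+$. If $(F_t,x_t)$ does not occur in $F_s$ whenever $s<t$, then $N^w$ is live.*

*Proof.* Fix a test $(Y,T)$, and let $h_t$ copy $F_t$ onto a clopen set $U_t\subseteq X$. Since the pair fits, $U_t^\flat=U_t\cap Y^\flat$. Hence $N(U_t)=U_t\cap N(Y)$, and $y_t=h_t(x_t)$ belongs to $N(Y)\cap T$.

In (a), $U_s$ misses $h_t[M_t]$ for $s\ne t$, so the closures of the sets $h_t[M_t]$ form a separated family. In (b), $y_t\in U_t\setminus\bigcup_{s<t}U_s$. Either way the points $y_t$ are distinct. Let $y\in N(Y)\cap T$ be a complete accumulation point of them.

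In (a), intersecting the sets $h_t[M_t]$ with small neighborhoods of $y$ shows that $y\in N^b(Y)$. In (b), every neighborhood of $y$ in $N(Y)$ contains a right-separated set of size $\lambda^+$, so $y\in N^w(Y)$. ∎

The pairs will come from the following construction. Let $V_k$, $k<\nu$, be disjoint open subsets of $X$ without isolated points. Let $H_k\subseteq V_k$ be closed in $X$, and let $x_k\in H_k\cap N(X)$. By Lemma 2.3, choose $A\subseteq\nu$ and a point $x$ lying in the closures of both $M=\{x_k:k\in A\}$ and $\{x_k:k\notin A\}$. Put
$$F=\operatorname{cl}\Bigl(\bigcup_{k\in A}H_k\cup\bigcup_{k\notin A}V_k\Bigr).$$
We call $(F,x,M)$ a *graft* of the pairs $(H_k,x_k)$. The sets $H_k$, $k\in A$, are clopen in $F$ and contain all its isolated points. For $k\notin A$, locality gives $x_k\in N(F)$. Hence $x$ is a non-isolated point of $N(F)$.

The next statement is proved in Section 4 for Case I and in Section 5 for Case II.

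**Lemma 3.3.** *There is a minimal live operator $N$ with $N^b=N$.*

*Proof of Theorem 3.1 from Lemma 3.3.* Since $N^b=N$, every nonempty open subset of $N(X)$ contains a discrete set of size $\lambda$. In particular, $N(X)$ is crowded. By $(\star)$, every open set meeting $N(X)$ contains the closure of a $\lambda$-board whose base is regular closed in $N(X)$.

Fix a test. Choose disjoint open sets $V_k$, $k<\nu$, without isolated points and meeting $N(X)$. In Case I, find them in a clopen copy $U$ of $\ker X$, using $N(U)\cong N(X)$. In Case II, split the given palette into palettes $P_k$ and let $V_k=U_{P_k}$.

Apply Lemma 2.6 to a board in each $V_k$, obtaining pairs $(H^k_a,x^k_a)$, $a<2^\lambda$. For each $a$ take a graft $(F_a,x_a,M_a)$ of these $\nu$ pairs. Then $x_a\in N(F_a)\cap\overline{I(F_a)}$ and $|I(F_a)|\le\lambda$.

In Case II we have $\lambda>2^\nu$, so the nonempty open subsets of $N(X)$ have $\pi$-weight $>\nu$, and the sets $H_a^k$ have no colors. Thus $(F_a,x_a)$ fits the test in both cases.

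If $(F_a,x_a)$ occurs in $F_b$, then so does some $(H^k_a,x^k_a)$. For fixed $b$ this happens for at most $\lambda$ values of $a$. We can therefore select $\lambda^+$ pairs as in Lemma 3.2(b). So $N^w$ is live, and $N^w=N$ by minimality. But $(\star)$ gives a nonempty open subset of $N(X)$ of weight at most $2^{<\lambda}=\lambda$. This is a contradiction. ∎

## 4. Closed subsets of a space with finite spectrum

Throughout this section we are in Case I.

A separated sequence $(C_j)_{j<\omega}$ is *null* if, for any two disjoint closed sets, only finitely many $C_j$ meet both. Its *remainder* is $\overline{\bigcup_jC_j}\setminus\bigcup_jC_j$. The sequence *converges* if the remainder is a single point. The following properties of null sequences are immediate from normality.

- Every neighborhood of a point of the remainder contains infinitely many $C_j$.
- Replacing the $C_j$ by nonempty closed subsets does not change the remainder.
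- Every nonempty clopen subset of the remainder is the remainder of a subsequence.

**Lemma 4.1.** *Every crowded set $B\subseteq X$ contains null sequences $(G_t^j)_{j<\omega}$, $t<\mathfrak c$, with infinite remainders and the following properties. Let $H$ be the closure of the union of a subsequence of $(G_t^j)_j$, and let $x$ belong to the remainder of that subsequence. Then:*

(a) *$x\in\ker H\cap\overline{I(H)}$.*

(b) *Let $s\ne t$. Suppose $F$ has a dense subset $O\cup\bigcup_{j\in J}G_s^j$, where $O$ and these $G_s^j$ are open in $F$, and $O$ has no isolated points. Then $(H,x)$ does not occur in $F$.*

(c) *If $B$ contains no convergent sequence of crowded sets, then all the remainders are crowded.*

*Proof.* Fix almost disjoint infinite sets $A_t$, $t<\mathfrak c$, of positive integers. Let $n(t,j)$ be the $j$-th element of $A_t$.

**Case A.** Every crowded subset of $B$ contains a null sequence of crowded sets with connected remainder.

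For a space $L$, let $J(L)$ be the union of those open sets which are singletons or contain no nonempty compact open set. Put $\partial L=\overline{J(L)}\setminus J(L)$. If $L$ is connected then $J(L)=L$. The assignments $\partial_nF=\partial^n\overline{I(F)}$ are local, and their values are closed. The *rank* of $x\in\overline{I(F)}$ is $\sup\{n:x\in\partial_nF\}$.

Every crowded subset of $B$ contains a closed set $T_n$ with dense isolated points such that $\partial_nT_n$ is nonempty and connected. Take a point for $T_0$. For $T_{n+1}$, take a null sequence of crowded sets with connected remainder $R$, choose a set $T_n^i$ in each member, and form the closure of their union. Every neighborhood of a point of $R$ contains infinitely many $T_n^i$. Hence, by induction on $m\le n+1$,
$$\partial_mT_{n+1}=R\cup\bigcup_i\partial_mT_n^i .$$
In particular $\partial_{n+1}T_{n+1}=R$.

If we also keep, in each member, a crowded set disjoint from $T_n^i$, we obtain a set $E_{n+1}$. Thus, for $n\ge1$, every crowded subset of $B$ contains a closed set $E_n$ such that $E_n^*\cap\overline{I(E_n)}$ is nonempty and consists of points of rank $n$.

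Take a null sequence of crowded sets in $B$, and another one inside each of its members. Together the latter form a null sequence $(C_j)$ with infinite remainder. Let $G_t^j\subseteq C_j$ be a set $E_{n(t,j)}$. Properties (a) and (c) follow from the remarks on null sequences.

For $F$ as in (b), a point of $\overline{I(F)}$ outside the sets $G_s^j$, $j\in J$, has infinite rank, by nullness. So all finite ranks on $F^*$ belong to $A_s$. On the other hand, every neighborhood of $x$ contains points of $H^*$ with infinitely many different ranks from $A_t$. This proves (b).

If Case A fails, shrink $B$ to an $\omega$-block containing no null sequence of crowded sets with connected remainder. Two cases remain.

**Case B.** $B$ contains a null sequence $(C_j)$ of crowded sets.

No subsequence converges, so the remainder of every subsequence is crowded. Choose $G_t^j\subseteq C_j$ with exactly $2^{n(t,j)}$ points. Then (a) and (c) hold.

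Suppose that $h\colon V\to V'$ witnesses a failure of (b). Join two points of $V\cap I(H)$ if they lie in the same $G_t^j$, or if their images lie in the same $G_s^j$. This graph is locally finite.

Suppose it has an infinite path $(y_i)$. By nullness, only finitely many edges $\{y_i,y_{i+1}\}$ meet both of two given disjoint closed sets. Hence the set of accumulation points of the path is connected. This set is the remainder of the sequence of those $C_j$ which meet the path, contrary to the choice of $B$.

So there are infinitely many components, all finite. The clopen sets $V$ and $V'$ split only finitely many of the sets $G_t^j$ and $G_s^j$. Thus almost every component is a union of sets $G_t^j$ and has as its image a union of sets $G_s^j$. Compare cardinalities. By uniqueness of binary expansions, all the exponents involved belong to $A_t\cap A_s$. This makes $A_t\cap A_s$ infinite, a contradiction.

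**Case C.** $B$ contains no null sequence of crowded sets.

No point of $B$ has character $<\mathfrak c$. Otherwise $\mathfrak p=\mathfrak c$ would give infinitely many nodes omitting this point, almost all of which lie in any given neighborhood of it. An infinite disjoint subfamily would converge. Consequently, every nonempty intersection of fewer than $\mathfrak c$ zero sets of $B$ is crowded.

We construct sets $D_t=\{d_t^j:j<\omega\}$, with $d_t^j\in B_{\langle j\rangle}$, by recursion on $t$, and put $G_t^j=\{d_t^j\}$. Given the earlier sets, list in order type $\mathfrak c$ the following tasks: all infinite sets $S\subseteq\omega$, and all injections $f\colon S\to D_s$ with $S\subseteq\omega$ infinite and $s<t$. Start with $C_j=B_{\langle j\rangle}$, and take intersections at limit stages.

At each task the sets $C_j$ are crowded, so $(C_j)_{j\in S}$ is not null. Choose disjoint zero sets $Z_0,Z_1$ which both meet $C_j$ for all $j$ in an infinite set $S'\subseteq S$. Split $S'$ into infinite sets $S_0,S_1$. If the task is an injection $f$, use Lemma 2.3 to arrange $\overline{f[S_0]}\cap\overline{f[S_1]}\ne\emptyset$. Replace $C_j$ by $C_j\cap Z_i$ for $j\in S_i$. At the end, choose $d_t^j$ in the intersection of all versions of $C_j$.

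No subsequence of $D_t$ converges, which gives (a) and (c). For $s\ne t$, no bijection between infinite subsets of $D_t$ and $D_s$ extends to a homeomorphism of their closures. This gives (b). ∎

Call a closed set *thin* if it contains no separated family of $\kappa$ crowded sets. Since $X$ contains no $\kappa$-block, every crowded set has a thin crowded subset, by Lemma 2.1.

**Lemma 4.2.** *$X$ is not thin.*

*Proof.* Suppose first that some crowded set contains no convergent sequence of crowded sets. Apply Lemma 4.1 to it, and copy the sets $\overline{\bigcup_jG_t^j}$ onto clopen sets. By (b) and (c), the copies of the remainders form a separated family of $\mathfrak c$ crowded sets.

Now suppose that every crowded set contains a convergent sequence of crowded sets, and that $X$ is thin. Every crowded set then has cellularity $<\kappa$, and so has $\pi$-weight $<\kappa$ by Lemma 2.2. In particular $w(\ker X)\le\mathfrak c$. Build the sets $E_n$ of Case A using convergent sequences, so that $\overline{I(E_n)}$ is countable.

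Fix crowded sets $C_k$ converging to a point $z$, and fix $t<\mathfrak c$. For even $k$, choose in $C_k$ a sequence of sets $E_n$, $n\in A_t$, converging to a point $m_k$. For odd $k$, choose in $C_k$ a discrete set with non-scattered closure. For example, take one point from each node $B_{s^\frown2}$, $s\in2^{<\omega}$, of an $\omega$-block. Let $F_t$ be the closure of the union of all these sets.

The finite ranks on $F_t^*$ lie in $A_t$. As in Case A, $(F_t,m_k)$ does not occur in $F_s$ for $s\ne t$. Moreover, $z$ belongs to $\ker\overline{I(F_t)}$ and the points $m_k$ do not. After copying each $F_t$ onto a clopen set, the images of the sets $\{m_k:k\text{ even}\}$ form a $\mathfrak c$-board with base $\ker\overline{I(X)}$.

By Lemma 2.6, there is a sequence of $\mathfrak c^+$ pairs $(H_a,x_a)$ with $x_a\in\ker H_a$, none of which occurs in an earlier space. Their clopen copies give a right-separated subset of $\ker X$ of size $\mathfrak c^+$. This contradicts $w(\ker X)\le\mathfrak c$. ∎

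*Proof of Lemma 3.3 in Case I.* Let $N_0(F)$ be the set of points with no thin closed neighborhood in $F$. This is an operator. We check that it is live.

Take a separated family $(C_i)_{i<\kappa}$ of crowded sets, and points $p_i\in C_i$. Split $\kappa$ into sets $S_k$, $k<\omega$, of size $\kappa$. Let $y_k$ be a complete accumulation point of $\{p_i:i\in S_k\}$. Lemma 2.3, applied to $(y_k)$, gives a set $A$ and a common point $x$ of the two closures. Shrink $C_i$ to $\{p_i\}$ for $i\in\bigcup_{k\in A}S_k$, and let $F$ be the closure of the union of the resulting family. Then $x\in N_0(F)\cap\overline{I(F)}$. A clopen copy of $F$ shows that $N_0$ is live.

Let $N\subseteq N_0$ be a minimal live operator, and let $U$ be a clopen copy of $\ker X$. Then $N(X)\cong N(X)\cap U$. The latter is a proper subset of $N(X)$, because $U$ misses $\overline{I(X)}$. Hence $N(U)$ is infinite.

Take a graft of singletons from $N(U)$, using disjoint open subsets of $U$. Its distinguished point is non-isolated in $N(F)$ and belongs to $\overline{I(F)}$. So the operator assigning to $F$ the derived set of $N(F)$ is live. By minimality, $N(U)$ is crowded.

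Apply Lemma 4.1 to a thin crowded set $B\subseteq N(U)$. For each $t$, choose disjoint open sets $V_k\subseteq U$ meeting the remainder of $(G_t^j)_j$. Let $H_k\subseteq V_k$ be the closure of the union of a subsequence, and let $x_k$ be a point of its remainder. Take a graft $(F_t,x_t,M_t)$.

By 4.1(a), $M_t\subseteq\ker F_t$ and $x_t\in\overline{I(F_t)}$. The sets $H_k$ are thin, so $M_t$ misses $N_0(F_t)$. By 4.1(b), Lemma 3.2(a) applies. Thus $N^b$ is live, and $N^b=N$. ∎

## 5. Closed subsets of a $\nu^+$-block

Throughout this section we are in Case II. Recall that $\theta=\nu^+=2^\nu$, that $\lambda=2^\theta>\theta^+$, and that $X$ does not map onto $[0,1]^\theta$.

**Theorem 5.1.** *Let $B\subseteq X$ be a $\theta$-block, and let $E\subseteq\Omega$ have size $\nu$. There are closed sets $H_a\subseteq B$ with all colors in $E$, and points $x_a\in Y_E(H_a)$, for $a<\lambda$, such that $(H_a,x_a)$ does not occur in $H_b$ when $a\ne b$.*

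*Proof.* We first build $\theta$ sets with distinct local types. The closure of a union of some of them may contain unwanted copies of the others. Either such copies can be avoided, or they can themselves be used for coding.

Choose distinct $e_n\in E$, $n<\omega$, and pairwise incomparable sets $E_t\subseteq E\setminus\{e_n:n<\omega\}$, $t<\theta$. Fix a family $\mathcal A\subseteq[\theta]^\theta$ of size $\lambda$ with pairwise intersections of size $<\theta$.

By Shapirovskii's theorem, every node of $B$ contains a point $q$ with a local $\pi$-base $(B_{s_j})_{j<\nu}$ of smaller nodes omitting $q$. Given at most $\nu$ labels $\ell$, choose distinct ordinals $i(j,\ell)<\theta$ which appear in none of the sequences $s_j$. The nodes $B_{s_j{}^\frown i(j,\ell)}$ are pairwise disjoint, and those with any given label form a local $\pi$-base at $q$.

For $t<\theta$, apply this procedure recursively, starting with $B_{\langle t\rangle}$ at depth $0$. At depth $n$ use the labels $E_t\cup\{e_n,\ast\}$. In each node labeled by a cardinal $\mu$, choose a $\mu$-block. In each node labeled $\ast$, repeat the procedure at depth $n+1$.

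Let $G_t$ be the closure of the union of the chosen blocks, and let $Q_t$ be the closure of the set of chosen points $q$. The blocks are clopen in $G_t$, and $Q_t$ is crowded. Further:

(i) $\pi(G_t)\le\nu$, the colors of $G_t$ form the set $E_t\cup\{e_n:n<\omega\}$, and $Q_t\subseteq Y_{\{\mu\}}(G_t)$ for each $\mu\in E_t$.

(ii) Every open set $V$ meeting $Q_t$ contains, for some $e=e_n$, a point $z\in Y_{\{e\}}(G_t)$ with the following property. There is a separated family of at most $\nu$ many $\omega$-blocks in $Q_t\setminus Y_{\{e\}}(G_t)$, whose union has closure inside $V$, such that every neighborhood of $z$ contains one of them.

For (ii), let $z\in V$ be a chosen point, of depth $n$. Its nodes labeled $\ast$ contain no chosen $e_n$-block. For each of these nodes lying in a small closed neighborhood of $z$, take an $\omega$-block in its intersection with $Q_t$.

Put $G=\overline{\bigcup_tG_t}$. A *stray copy* is an open set $V\subseteq G$ together with a homeomorphism onto an open subset of some $G_t$ meeting $Q_t$, such that $V\cap G_t=\emptyset$. Let $V^Q$ be the preimage of $Q_t$. By (i) and incomparability, $V^Q$ misses every $G_s$. The *support* of $V$ is $\{s:V\cap G_s\ne\emptyset\}$. It has size $\le\nu$.

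**Case 1.** Some $A\in[\theta]^\theta$ contains no support.

We may assume that $\mathcal A$ consists of subsets of $A$. For $a\in\mathcal A$ put
$$H_a=\operatorname{cl}\Bigl(\bigcup_{t\in a}G_t\cup\bigcup_{t\notin a}B_{\langle t\rangle}\Bigr).$$
Its colors lie in $E$, because $\theta\notin\Omega$. Choose $q_t\in Q_t$, and let $x_a$ be a complete accumulation point of $\{q_t:t\in a\}$.

Suppose $(H_a,x_a)$ occurs in $H_b$, where $b\ne a$. For some $t\in a\setminus b$, an open neighborhood of $q_t$ in $G_t$ is homeomorphic to an open set $V\subseteq H_b$. As $\pi(V)\le\nu$, the set $V$ misses $B_{\langle s\rangle}$ for all $s\notin b$. Hence $V\subseteq G\subseteq H_b$. So $V$ is a stray copy with support inside $b\subseteq A$, a contradiction.

**Case 2.** Every $A\in[\theta]^\theta$ contains a support.

Let $\delta(V)$ be the least ordinal containing the support of $V$ as a subset. Call $V$ *minimal* if $\delta(V')=\delta(V)$ for every stray copy $V'$ whose support lies in that of $V$.

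Given a club, choose a stray copy $V$ with support inside it and with $\delta(V)$ least possible. Then $V$ is minimal. Removing a single $G_s$ from $V$ leaves a stray copy, so $\delta(V)$ is a limit ordinal and belongs to the club. Thus there are a stationary set $\Sigma$ and minimal copies $V_\delta$, $\delta\in\Sigma$, with $\delta(V_\delta)=\delta$. Moreover,
$$V_\gamma\cap V_\delta^Q=\emptyset\quad\text{for }\gamma\ne\delta.\tag{1}$$
Otherwise $V_\gamma\cap V_\delta$ would be a stray copy, and minimality would give $\gamma=\delta$.

Transfer (ii) to each $V_\delta$. We obtain a point $z_\delta$ and a family of $\omega$-blocks whose union has closure $L_\delta\subseteq V_\delta^Q$. Shrinking $\Sigma$, we may assume that the same color $e$ is used for all $\delta$. Let $M_\delta$ consist of one point from each of these blocks, and put
$$K=Y_{\{e\}}(G),\qquad K_\delta=\overline{\textstyle\bigcup_{s<\delta}Y_{\{e\}}(G_s)}\quad(\delta<\theta).$$
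Then $\pi(K_\delta)\le\nu$. For $\delta\in\Sigma$, the $\omega$-blocks miss $K$, and $z_\delta\in K_\delta\cap\overline{M_\delta}$. By (1), the family $(L_\delta)_{\delta\in\Sigma}$ is separated.

For $\delta<\beta<\theta$, say that $\delta$ *sees* $\beta$ if there is an open set $O$ such that:

- $\{\gamma\in\Sigma\setminus\delta:O\cap M_\gamma\ne\emptyset\}$ is a bounded subset of $[\beta,\theta)$;
- $O\cap K_\delta$ meets $\overline{\bigcup_{\gamma\ge\beta}M_\gamma}$.

If $\delta$ sees $\beta$, then it sees every ordinal in $(\delta,\beta]$.

**Case 2a.** Some $\delta$ sees all larger $\beta<\theta$.

Choose witnesses $O_i$, $i<\theta$, whose bounded sets of indices lie in disjoint intervals. For each $i$ take a point given by the second condition, and an open neighborhood $O_i'$ of it with closure inside $O_i$. The sets $O_i'\cap\bigcup_{\gamma\ge\delta}M_\gamma$ form a $\theta$-board with base $K_\delta$.

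Since $\theta^{<\theta}=\theta$, Lemma 2.6 gives $\lambda$ pairs $(H_a,x_a)$. The only color of $H_a$ is $e$, we have $x_a\in Y_{\{e\}}(H_a)$, and at most $\theta$ of the pairs occur in any given $H_b$.

Hajnal's theorem [H] says that a set mapping on $\lambda$, whose values have size less than some fixed cardinal below $\lambda$, has a free set of size $\lambda$. As $\theta^+<\lambda$, it provides the required subfamily.

**Case 2b.** Otherwise.

There is a club $C$ in which no element sees a larger one. Split $\Sigma\cap C$ into stationary sets $\Sigma_i$, $i<\theta$. For $a\in\mathcal A$ put $S_a=\bigcup_{i\in a}\Sigma_i$ and
$$H_a=K\cup\operatorname{cl}\Bigl(\bigcup_{\delta\in S_a}M_\delta\cup\bigcup_{\delta\in\Sigma\setminus S_a}L_\delta\Bigr).$$
This set has a dense open subset consisting of the $e$-blocks of $K$, the isolated points of the sets $M_\delta$ with $\delta\in S_a$, and the $\omega$-blocks of the remaining $L_\delta$. So its only color is $e$, and $Y_{\{e\}}(H_a)=K$.

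By compactness, choose $y_i\in K$ each of whose neighborhoods contains $z_\delta$ for stationarily many $\delta\in\Sigma_i$. Then choose $x_a\in K$ each of whose neighborhoods contains $y_i$ for $\theta$ many $i\in a$.

Suppose $h\colon V\to V'$ witnesses that $(H_a,x_a)$ occurs in $H_b$, where $b\ne a$. It maps $V\cap K$ onto $V'\cap K$. Each $h[V\cap Y_{\{e\}}(G_s)]$ is open in $K$ and has cellularity $\le\nu$, so it lies in some $K_\gamma$. Also, $h$ preserves isolated points. Hence club many $\delta$ satisfy
$$h[V\cap K_\delta]\subseteq K_\delta,\qquad h^{-1}\Bigl[\bigcup_{\gamma\in S_b\cap\delta}M_\gamma\Bigr]\subseteq\bigcup_{\gamma<\delta}M_\gamma.\tag{2}$$

Pick $i\in a\setminus b$ with $y_i\in V$, and then $\delta\in\Sigma_i$ satisfying (2), with $z_\delta\in V$. Let $O=h[V\cap V_\delta]$. By (1), the set $V\cap V_\delta$ misses $W_\omega(H_a)$, and its isolated points lie in $M_\delta$. Therefore $O$ misses $M_\gamma$ for $\gamma\notin S_b$, and
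$$O\cap\bigcup_\gamma M_\gamma=h[V\cap M_\delta].$$
This set has size $\le\nu$ and accumulates at $h(z_\delta)\in O\cap K_\delta$. By (2), it meets only sets $M_\gamma$ with $\gamma\in S_b\setminus\delta$. Since $\delta\notin S_b$ and $S_b\subseteq C$, all these indices are at least the next element $\beta$ of $C$.

Extend $O$ to an open subset of $X$ with the same trace on $H_b$. As $H_b$ contains every $M_\gamma$, this set witnesses that $\delta$ sees $\beta$. This contradicts the choice of $C$. ∎

*Proof of Lemma 3.3 in Case II.* The operator $Y_{\Omega_0}$ is live, because $X$ has a clopen $\mu$-block for every $\mu\in\Omega$. Let $N\subseteq Y_{\Omega_0}$ be a minimal live operator.

For every palette $P$, the set $N(U_P)$ contains a $\theta$-block. To see this, split $P$ into palettes $P_i$, $i<\nu$, and apply Lemma 2.5 to $L_i=U_{P_i}$ and points $p_i\in N(L_i)$. Every point of $Z_i$ has an open neighborhood contained in $Y_P(X)$. By locality, $Z_i\subseteq N(Y_P(X))\cong N(U_P)$.

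Now fix a palette $P$. Choose palettes $P_k\subseteq P$ and sets $E_k\subseteq P\cap\Omega_1$ of size $\nu$, for $k<\nu$, all pairwise disjoint. Apply Theorem 5.1 to $E_k$ and a $\theta$-block in $N(U_{P_k})$, obtaining pairs $(H_a^k,x_a^k)$, $a<\lambda$. For each $a$, take a graft $(F_a,x_a,M_a)$ with $V_k=U_{P_k}$. All colors of $F_a$ lie in $P$, and
$$M_a\subseteq Y_{\Omega_1}(F_a)\setminus Y_{\Omega_0}(F_a)\subseteq F_a^\flat\setminus N(F_a).$$

Suppose $x_a^k\in M_a$ and $(F_a,x_a^k)$ occurs in $F_b$. The image of $x_a^k$ belongs to $Y_{E_k}(F_b)$. Colors from $E_k$ can come only from $H_b^k$. So $H_b^k$ is one of the clopen pieces of $F_b$, and it contains that image. Thus $(H_a^k,x_a^k)$ occurs in $H_b^k$, and $a=b$.

By Lemma 3.2(a), $N^b$ is live, so $N^b=N$. This finishes the proof of Lemma 3.3, and with it the proof of Theorem 3.1. ∎

**Corollary 5.2.** *Under the assumptions of Theorem 3.1, a Boolean algebra all of whose quotients are isomorphic to factors is superatomic.*

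*Proof.* Under Stone duality, quotients correspond to closed sets, factors to clopen sets, and superatomic algebras to scattered spaces. ∎

## References

[BBR] M. Bekkali, R. Bonnet, M. Rubin, *Compact interval spaces in which all closed subsets are homeomorphic to clopen ones, I, II*, Order 9 (1992).

[BFK] R. Bonnet, L. Faouzi, W. Kubiś, *Free Boolean algebras over unions of two well orderings*, arXiv preprint, 2007.

[BR] R. Bonnet, M. Rubin, *A classification of CO spaces which are continuous images of compact ordered spaces*, Topology Appl. 155 (2008), 375–411.

[BS] R. Bonnet, S. Shelah, *On HCO spaces. An uncountable compact $T_2$ space, different from $\aleph_1+1$, which is homeomorphic to each of its uncountable closed subspaces*, Israel J. Math. 84 (1993).

[H] A. Hajnal, *Proof of a conjecture of S. Ruziewicz*, Fund. Math. 50 (1961).

[J] T. Jech, *Set Theory*, third edition, Springer, 2003.

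[Sa] B. È. Shapirovskii, *Maps onto Tikhonov cubes*, Russian Math. Surveys 35:3 (1980), 145–156.

[S] S. Shelah, *Factor = quotient, uncountable Boolean algebras, number of endomorphism and width*, Math. Japonica 37 (1992); arXiv:math/9201250.
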